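\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Cee}{\mathbb C}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

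\begin{document}

\title[Solvable Lie superalgebras and a spin obstruction]{Infinite dimensional irreducible representations of solvable Lie superalgebras and a spin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sergeev's description of the finite dimensional irreducible representations of a solvable Lie superalgebra is extended to all irreducible representations. They are constructed from those of the even part, and their composition factors and types ($G$ or $Q$) are computed. Over a given coadjoint orbit the finite dimensional answer persists if and only if a certain orthogonal bundle on the orbit is spin. In general, the rank and the first two Stiefel--Whitney classes of this bundle determine exactly which lengths and types occur, as well as the Goldie rank of the primitive quotient.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\fg=\fg_\ev\oplus\fg_\od$ is a finite dimensional solvable Lie superalgebra over $\Cee$. Modules may have any dimension. Ideals of superalgebras and modules over them are graded; we forget the parity when we count composition factors over $\fg_\ev$. An irreducible module $M$ is of {\it $Q$-type} if $M\cong\Pi M$, where $\Pi$ reverses parity, and of {\it $G$-type} otherwise.

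Correcting a theorem of Kac \cite{K}, Sergeev \cite{S} proved that the finite dimensional irreducible $\fg$-modules, up to $\Pi$, are in bijection with the characters $\lambda$ of $\fg_\ev$. The type is given by the parity of the rank of the form $\lambda([\cdot,\cdot])$ on $\fg_\od$. In infinite dimension, Letzter \cite{L} matched the primitive ideals of $U(\fg)$ and $U(\fg_\ev)$ for completely solvable $\fg$, while Bell--Musson \cite{BM} and Herscovich \cite{H} computed the primitive quotients for nilpotent $\fg$. As for the modules themselves, Chen and Mazorchuk \cite{CM} found a bijection with the irreducible $\fg_\ev$-modules for any Lie superalgebra with a compatible grading $\fg_{-1}\oplus\fg_0\oplus\fg_1$; see \cite{CCM} for further classical superalgebras.

We treat all irreducible modules over all solvable $\fg$. Both the bijection and the rule for the type can fail, and we measure the failure exactly, by a topological invariant of the orbit. The irreducible $\fg_\ev$-modules serve as parameters. We do not classify them: that problem contains the classification of the simple modules over all Weyl algebras.

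The induction on subalgebras of codimension $(0,1)$ goes back to \cite{K}, \cite{L}, \cite{S}. From the theory of solvable Lie algebras we use the Dixmier correspondence (sec.~1.1) and McConnell's structure theorem (sec.~4.3).

\section*{\S 1. Main result}

\ssec{1.1. Orbits} Let $L=(\fg_\ev/[\fg_\ev,\fg_\ev])^*$. Functionals on $\fg_\ev$ are extended by zero to $\fg_\od$. Let $G$ be the smallest algebraic subgroup of $\Aut\fg$ whose Lie algebra contains $\ad\fg_\ev$. It is connected and solvable, fixes $L$ pointwise, and preserves every $\fg_\ev$-submodule of $\fg$. An {\it orbit} is a $G$-orbit in $\fg_\ev^*$.

We recall the Dixmier correspondence \cite[Ch.~6]{D}. Let $\lambda\in\fg_\ev^*$, and let $\fp\subset\fg_\ev$ be a subalgebra which is a maximal isotropic subspace for $\lambda([\cdot,\cdot])$. The annihilator of $\Ind_\fp^{\fg_\ev}(\lambda+\frac12\tr_{\fg_\ev/\fp}\ad)$ depends only on the orbit $\Omega$ of $\lambda$; denote it by $Q(\Omega)$. The map $\Omega\mapsto Q(\Omega)$ is a bijection onto the set of primitive ideals of $U(\fg_\ev)$. An irreducible $\fg_\ev$-module $V$ {\it lies over} $\Omega$ if its annihilator is $Q(\Omega)$. Then the twist $V\otimes\chi$ by $\chi\in L$ lies over $\Omega+\chi$.

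Put $f_\lambda(\xi,\eta)=\lambda([\xi,\eta])$ for $\xi,\eta\in\fg_\od$. The spaces $\fg_\od/\Ker f_\lambda$, where $\lambda\in\Omega$, form an orthogonal vector bundle $\cE$ on $\Omega$ of rank $r=\rk f_\lambda$. Its structure group reduces to the compact group $O(r)$, so it has Stiefel--Whitney classes $w_1,w_2$.

\begin{stm}{Lemma} The orbit $\Omega$ is homotopy equivalent to a torus.
\end{stm}

Thus $w_2$ is an alternating form on $H_1(\Omega;\Ftwo)$. Define a symmetric form on this space and an integer by
$$
\omega(a,b)=w_1(a)w_1(b)+w_2(a,b),\qquad q=\rk\omega .
$$
The form $\omega$ is alternating if and only if $\cE$ is orientable ($w_1=0$). It vanishes if and only if $\cE$ is spin ($w_1=w_2=0$).

\ssec{1.2. Twists} Fix a complete flag of $\fg_\ev$-submodules $0=F_0\subset\dots\subset F_n=\fg_\od$. Let $\mu_j\in L$ be the weight of $F_j/F_{j-1}$, and put $\mu_T=\sum_{j\in T}\mu_j$. For $\lambda\in\Omega$, the number $\rk f_\lambda|_{F_j}-\rk f_\lambda|_{F_{j-1}}$ is $0$, $1$ or $2$ and depends only on $\Omega$. Let $S$ and $J$ be the sets of $j$ for which it equals $1$ and $2$, respectively. We call them the {\it jump sets} of $\Omega$. Thus $r=|S|+2|J|$.

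Let $\Gamma$ be the $\Ftwo$-space of subsets of $S$, with the form $\alpha\cdot\beta=|\alpha\cap\beta|\bmod2$. For an irreducible $V$ over $\Omega$ put
$$
\Gamma_V=\{\alpha\in\Gamma: V\otimes\mu_\alpha\cong V\}.
$$
For $\alpha\in\Gamma_V$ there is an invertible operator $u_\alpha$ on $V$, unique up to a scalar, such that $[x,u_\alpha]=\mu_\alpha(x)u_\alpha$ for $x\in\fg_\ev$.

\begin{stm}{Lemma} We have $V\otimes2\mu_i\cong V$ for $i\in S$, so $\Gamma_V$ is a subspace. Moreover, $u_\alpha u_\beta=(-1)^{c_V(\alpha,\beta)}u_\beta u_\alpha$ for an alternating form $c_V$ on $\Gamma_V$.
\end{stm}

The {\it class} of $V$ consists of the $2^{\codim\Gamma_V}$ modules $V\otimes\mu_\alpha$, $\alpha\in\Gamma/\Gamma_V$. Define a symmetric form on $\Gamma_V$ and an integer by
$$
b_V(\alpha,\beta)=\alpha\cdot\beta+c_V(\alpha,\beta),\qquad
e(V)=r+\codim\Gamma_V-\dim\Ker b_V .
$$
In \S3 we construct $\fg$-modules $I(V,\psi)$, where $\psi$ runs over a set $\Psi(V)$ with $2^{\dim\Ker b_V}$ elements. We say that these modules, too, lie over $\Omega$.

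\ssec{1.3. Main Theorem} The number $e(V)$ takes over the role that $\rk f_\lambda$ plays in finite dimension.

\begin{stm}{Theorem} {\em 1)} The modules $I(V,\psi)$ are irreducible. Up to $\Pi$, every irreducible $\fg$-module is one of them.

{\em 2)} If $\Omega$ runs over the orbits, $V$ over representatives of the classes over $\Omega$, and $\psi$ over $\Psi(V)$, then no two of the $I(V,\psi)$ are isomorphic, even up to $\Pi$.

{\em 3)} The composition factors of $I(V,\psi)$ over $\fg_\ev$ are the modules
$$
V\otimes\Big(\mu_\alpha+\frac12\sum_{j\in J}\pm\mu_j\Big),\qquad\alpha\in\Gamma/\Gamma_V,
$$
each choice of $\alpha$ and of the signs being taken $2^{\lceil\rk b_V/2\rceil}$ times. The length is $2^{\lceil e(V)/2\rceil}$.

{\em 4)} The module $I(V,\psi)$ is of $Q$-type if and only if $e(V)$ is odd.
\end{stm}

\ssec{1.4. The spin obstruction} Fix an orbit $\Omega$, and let $r$, $q$, $\cE$ be as in sec.~1.1.

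\begin{stm}{Theorem} {\em 1)} As $V$ runs over the irreducible modules over $\Omega$, the numbers $e(V)$ take precisely the following values:
$$
\begin{array}{ll}
r-q,\ r-q+2,\ \dots,\ r+q-2,\ r+q&\text{if } w_1=0;\\
\text{all integers from } r-q+1\text{ to } r+q&\text{if } w_1\ne0.
\end{array}
$$

{\em 2)} If $\cE$ is orientable, then the irreducible $\fg$-modules over $\Omega$ are all of $G$-type for $r$ even and all of $Q$-type for $r$ odd. Otherwise both types occur.

{\em 3)} The following are equivalent: $\cE$ is spin; $e(V)=r$ for all $V$ over $\Omega$; the class of every $V$ over $\Omega$ has as many elements as $\Psi(V)$. In this case a Morita equivalence gives a bijection between the irreducible $\fg_\ev$-modules over $\Omega$ and the irreducible $\fg$-modules over $\Omega$ taken up to $\Pi$.

{\em 4)} The irreducible $\fg$-modules over $\Omega$ have the same annihilator $P(\Omega)$. The graded Goldie rank of $U(\fg)/P(\Omega)$ equals $2^{\lfloor(r-q)/2\rfloor}$.
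\end{stm}

Here the graded Goldie rank is the largest number of summands in a direct sum of nonzero graded left ideals.

The finite dimensional modules are those over the orbits $\{\lambda\}$, $\lambda\in L$. For these $q=0$, and we get the parametrization and the rule for the type found in \cite{S}: the module $I(\lambda)$ of \cite{S} is the irreducible module whose weights have mean $\lambda$.

\section*{\S 2. Prerequisites for the proofs}

\ssec{2.1. Dense subalgebras} Call a unital subsuperalgebra $\bar U$ of a superalgebra $R$ {\it dense} if

(D1) for each $a\in R$ there is a nonzero ideal $\cI$ of $\bar U$ with $a\cI+\cI a\subset\bar U$;

(D2) $\cI R=R\cI=R$ for every nonzero ideal $\cI$ of $\bar U$.

\noindent By (D2), products of nonzero ideals are nonzero, and such an ideal has zero left and right annihilators in $R$. What follows is standard in the theory of Martindale rings of quotients.

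\begin{stm}{Lemma} Let $\bar U$ be dense in $R$.

{\em 1)} The faithful irreducible $\bar U$-modules are the irreducible $R$-modules that are finitely generated over $\bar U$. The homomorphisms are the same. Every nonzero $\bar U$-quotient of an $R$-module is faithful.

{\em 2)} A left (right) $\bar U$-linear map $f$ from a nonzero ideal $\cI$ to $R$ is the right (left) multiplication by a unique element of $R$.

{\em 3)} Let $\sigma$ be an automorphism of $R$ with $\sigma\bar U=\bar U$. Every odd $\sigma$-derivation of $\bar U$, i.e., an odd map with $\delta(ab)=\delta(a)\sigma(b)+a\delta(b)$, extends to one of $R$.
\end{stm}

\begin{proof} 1) For an $R$-module $N$ we have $\cI N=N$ for all $\cI\ne0$. Hence nonzero $\bar U$-quotients of $N$ are faithful and, by (D1), $\bar U$-linear maps between $R$-modules are $R$-linear. Let $M$ be faithful and irreducible over $\bar U$. Then $\cI M=M$ and no nonzero vector is killed by $\cI$. For $a,\cI$ as in (D1) and $m=\sum i_km_k$ with $i_k\in\cI$, put $am=\sum(ai_k)m_k$. This is the only vector satisfying $j(am)=(ja)m$ for all $j\in\cI$, and this characterization shows that we get an $R$-action. Conversely, an irreducible $R$-module which is finitely generated over $\bar U$ has an irreducible $\bar U$-quotient. The quotient map is $R$-linear by the above, hence bijective.

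2) In the left case write $1=\sum a_ki_k$ and put $c=\sum a_kf(i_k)$. For $i\in\cI$ choose $\cI'\neq0$ with $\cI'ia_k\subset\bar U$ for all $k$. Then $\cI'(ic-f(i))=0$.

3) For $a,\cI$ as in (D1), the map $\sigma(i)\mapsto\delta(ai)-a\delta(i)$ on $\sigma(\cI)$ is right linear. Let $\delta(a)$ be the element given by 2). The Leibniz rule holds after right multiplication by $\sigma(i)$, for $i$ in a small enough nonzero ideal, so it holds.
\end{proof}

\ssec{2.2. The algebra $A$} For $\chi\in L$ let $\tau_\chi$ be the automorphism $x\mapsto x+\chi(x)$ of $U(\fg_\ev)$, and also of $U(\fg)$ if $\chi$ is a character of $\fg$. It is locally unipotent and commutes with $\ad\fg_\ev$. Fix an orbit $\Omega$. The group
$$
X=\{\chi\in L:\tau_\chi Q(\Omega)=Q(\Omega)\}=\{\chi\in L:\Omega+\chi=\Omega\}
$$
is Zariski closed, so it is a linear subspace.

Let $\bar U_0=U(\fg_\ev)/Q(\Omega)$. A {\it semi-invariant} is a nonzero eigenvector of $\ad\fg_\ev$. The semi-invariants of the prime ring $\bar U_0$ are normal, hence regular. Let $A$ be the algebra obtained by inverting them. By Lie's theorem every nonzero ideal of $\bar U_0$ contains a semi-invariant. Therefore $A$ is simple and $\bar U_0$ is dense in $A$.

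The weights of the semi-invariants of $A$ form a group $\Lambda$. It is a lattice, since it lies in the group generated by the weights of $\ad\fg_\ev$. By Schur's lemma the centre of $A$ is $\Cee$, so the semi-invariant $z_\nu$ of weight $\nu\in\Lambda$ is unique up to a scalar. We have $az_\nu=z_\nu\tau_\nu(a)$, whence $\Lambda\subset X$. For $\chi\in X$ the automorphism $\tau_\chi$ fixes the semi-invariants of $\bar U_0$, being locally unipotent and preserving their weights. So it acts on $A$, locally unipotently, and fixes every $z_\nu$. The algebra $A$ is Noetherian and finitely generated. Neither $X$ nor $\Lambda$ changes when $\Omega$ is translated by an element of $L$.

Suppose that a $\fg_\ev$-module has $\ell$ composition factors, lying over $\Omega+\chi_1,\dots,\Omega+\chi_\ell$. Since $X$ is a subspace, the orbit $\Omega+\frac1\ell\sum\chi_k$ depends only on the module. We call it the {\it mean orbit}.

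\ssec{2.3. The superalgebras $B$ and $R$} Let $S,J$ be any disjoint subsets of $\{1,\dots,n\}$ with $2\mu_i\in\Lambda$ for $i\in S$, and let $s=|S|$. Let $B$ be obtained from the purely even algebra $A$ by adjoining odd elements $\zeta_i$, $i\in S$, with
$$
a\zeta_i=\zeta_i\tau_{\mu_i}(a),\qquad\zeta_i^2=z_{2\mu_i},\qquad\zeta_i\zeta_j=-\zeta_j\zeta_i\quad(i\ne j).
$$
It is an iterated quadratic extension of $A$, with an $A$-basis of invertible ordered monomials $\zeta_\alpha$, $\alpha\subset S$. Let $R=\Mat_J(B)$ be the algebra of matrices over $B$ whose rows and columns are indexed by the subsets $T\subset J$. The parity of $bE_{TT'}$ is $p(b)+|T|+|T'|$, and $B$ is embedded as the scalar matrices. Let $\pi$ be the parity automorphism of $R$ and $\Delta=\sum(-1)^{|T|}E_{TT}$. For $\chi\in X$ extend $\tau_\chi$ to $R$ so that it fixes the $\zeta_i$ and the $E_{TT'}$.

\begin{stm}{Lemma} {\em 1)} The superalgebras $B$ and $R$ are simple.

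{\em 2)} Let $\mu\in X$ and $\sigma=\pi\tau_\mu$. Every odd $\sigma$-derivation $\delta$ of $R$ equals $\delta_c:a\mapsto ac-c\sigma(a)$ for a unique odd $c\in R$.
\end{stm}

\begin{proof} 1) A nonzero ideal of $B$ contains a homogeneous semi-invariant $\sum a_\alpha\zeta_\alpha$. Its nonzero coefficients are semi-invariants of $A$, so they are invertible and commute with the $\zeta_i$. Conjugation by $\zeta_i$ multiplies $a_\alpha\zeta_\alpha$ by $(-1)^{|\alpha\setminus\{i\}|}$. These signs separate the subsets $\alpha$ of a given parity, so the ideal contains a unit.

2) We use an analogue of Gorelik's ghost elements \cite{G}. Put $\gamma=\Delta^{s+1}\zeta_S$ and $\tau=\tau_{\mu_S}$. Then
$$
a\gamma=\gamma\,\pi^{s+1}\tau(a)\quad(a\in R),\qquad\sigma(\gamma)=(-1)^s\gamma .
$$
Apply $\delta$ to the first identity and multiply on the right by $\sigma(\gamma)^{-1}$. Since $\pi\delta=-\delta\pi$, we get
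$$
\delta+\tau^{-1}\delta\tau=-\delta_{c_0},\qquad c_0=\delta(\gamma)\sigma(\gamma)^{-1}.
$$
Write $\Phi\delta=\tau^{-1}\delta\tau$. For each $a$ the element $(\Phi^k\delta)(a)$ is polynomial in $k$. As $R$ is finitely generated, $(\Phi-1)^N\delta=0$ for some $N$. So $\delta$ is obtained by applying a polynomial in $\Phi$ to $(1+\Phi)\delta=-\delta_{c_0}$. Since $\Phi\delta_c=\delta_{\tau^{-1}c}$, it has the required form. If $\delta_c=0$ with $c$ odd, then $\gamma c=(-1)^sc\gamma=-\gamma\tau(c)$. Hence $c=0$, because $\tau$ is locally unipotent.
\end{proof}

\begin{stm}{2.4. Lemma} Let $b$ be a symmetric form of rank $\rho$ on a finite $\Ftwo$-space. Let $C$ be a superalgebra with a basis $\varepsilon_\alpha$ indexed by this space such that $p(\varepsilon_\alpha)=b(\alpha,\alpha)$ and
$$
\varepsilon_\alpha\varepsilon_\beta=(-1)^{p(\varepsilon_\alpha)p(\varepsilon_\beta)+b(\alpha,\beta)}\varepsilon_\beta\varepsilon_\alpha\in\Cee^*\varepsilon_{\alpha+\beta}.
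$$
Then $C$ is semisimple and has $2^{\dim\Ker b}$ irreducible modules up to $\Pi$, one for each character of its even centre. They have dimension $2^{\lceil\rho/2\rceil}$ and are of $Q$-type if and only if $\rho$ is odd.
\end{stm}

\begin{proof} Semisimplicity is Maschke's theorem. The even centre is spanned by the $\varepsilon_\alpha$ with $\alpha\in\Ker b$, and $C$ is free of rank $2^\rho$ over it. So the simple factors have dimension $2^\rho$. A finite dimensional simple superalgebra has either dimension $k^2$ and a $G$-type irreducible module of dimension $k$, or dimension $2k^2$ and a $Q$-type one of dimension $2k$.
\end{proof}

Polarizations of solvable Lie superalgebras were constructed in \cite{H}. We need one with some additional properties.

\begin{stm}{2.5. Lemma} Let $\lambda\in\fg_\ev^*$ and $r=\rk f_\lambda$. There is a subalgebra $\fh=\fp\oplus\fh_\od$ of $\fg$, which is a maximal isotropic subsuperspace for $\lambda([\cdot,\cdot])$, such that the modules
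$$
M=\Ind_\fh^\fg(\lambda+\tfrac12\str_{\fg/\fh}\ad),\qquad
V=\Ind_\fp^{\fg_\ev}(\lambda+\tfrac12\tr_{\fg_\ev/\fp}\ad)
$$
have the following properties.

{\em 1)} They are irreducible, and $M$ is of $Q$-type if and only if $r$ is odd.

{\em 2)} If $V\otimes\chi\cong V$, then $\chi(\fp)=0$. If $\fp^\perp\subset\fg_\ev^*$ is the annihilator of $\fp$, then $\lambda+\fp^\perp$ lies in the orbit of $\lambda$ under the group generated by $\exp\ad\fg_\ev$.

{\em 3)} Over $\fg_\ev$ the module $M$ has $2^{\lceil r/2\rceil}$ composition factors. They are twists of $V$, and the mean orbit is $G\lambda$.
\end{stm}

\begin{proof} We prove 1) and 2) by induction on $\dim\fg$. If $\Ker\lambda$ contains a nonzero ideal, pass to the quotient; a twist fixing $V$ vanishes on this ideal, as the ideal kills $V$. So assume that there is no such ideal. Then the centre $\fz$ is even, of dimension at most $1$.

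\underline{i) There is a noncentral abelian ideal $\fa$}. Then $\fg'=\{x:\lambda([x,\fa])=0\}$ is a proper subalgebra containing $\fa$. Take $\fh$, $M'$, $V'$ for $\fg'$. Since $\fa\subset\fh$, the space $\fh$ is maximal isotropic in $\fg$ too. The ranks of $f_\lambda$ on $\fg'_\od$ and $\fg_\od$ have the same parity. We have $M=\Ind_{\fg'}^\fg N$, where $N=M'\otimes\frac12\str_{\fg/\fg'}\ad$. The ideal $\fa$ acts trivially on $\fg/\fh$, so it acts by $\lambda$ on the generator of $N$. As $\lambda([\fg',\fa])=0$, it acts by $\lambda$ on all of $N$.

Now we use Blattner's argument \cite{B}. The operators $a-\lambda(a)$, $a\in\fa$, lower the PBW filtration of $M$. On the graded space $\operatorname{Sym}(\fg/\fg')\otimes N$ they induce all the partial derivatives, by the definition of $\fg'$. So they are locally nilpotent, their common kernel is $N$, and every nonzero submodule meets $N$. Thus $M$ is irreducible and of the same type as $M'$. The same argument for $\fa_\ev\subset\fg_\ev$ shows that $V$ is irreducible. It also shows that $V\otimes\chi\cong V$ forces $\chi(\fa_\ev)=0$ and then $V'\otimes\chi\cong V'$. Finally, if $\lambda'$ agrees with $\lambda$ on $\fa_\ev$, then $\exp(\ad\fa_\ev)\lambda'=\lambda'+(\fg'_\ev)^\perp$. With the inductive hypothesis this gives the second part of 2).

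\underline{ii) All abelian ideals are central}. The case $\fg=\fz$ is trivial. Otherwise let $\fa/\fz$ be a minimal ideal of $\fg/\fz$. Then $[\fa,\fa]=\fz\neq0$, so the irreducible $\fg$-module $\fa/\fz$ has a nonzero invariant form. Let $\fb$ be an abelian ideal of the image of $\fg$ in $\End(\fa/\fz)$. The generalized eigenspaces of any $b\in\fb_\ev$ are submodules, so $b$ has one eigenvalue, which is $0$ by self-duality. Hence $\fb$ has nonzero invariants, and $\fb=0$. So $\fa/\fz$ is a trivial module: $\fa=\fz\oplus\Cee\xi$ with $\xi$ odd, $[\xi,\xi]\ne0$ and $[\fg,\xi]\subset\fz$.

The centralizer of $\xi$ is an ideal complementary to $\Cee\xi$. If it were larger than $\fz$, it would contain a second such element $\xi'$, and $\fz+\Cee(\xi+t\xi')$ would be a noncentral abelian ideal for a suitable $t$. Hence $\fg=\fz\oplus\Cee\xi$, and $\fh=\fz$ works.

3) The weights of $\fp$ on $\fg_\od/\fh_\od$ are the restrictions of the $\mu_j$ for $j$ in some set $T$ with $|T|=\lceil r/2\rceil$. Filter $M$ by the number of odd factors. By the PBW theorem the quotients are induced from $\fp$ to $\fg_\ev$ from the exterior powers of $\fg_\od/\fh_\od$ tensored by the inducing character. So the composition factors are $V\otimes(\mu_{T'}-\frac12\mu_T)$, $T'\subset T$.
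\end{proof}

For $\chi\in L$ with $\chi(\fp)=0$, the formula
$$
u_\chi(a\otimes1)=\tau_{-\chi}(a)\otimes1\qquad(a\in U(\fg_\ev))\eqno(1)
$$
defines an invertible operator of weight $\chi$ on this $V$. These operators commute.

\section*{\S 3. Description of the irreducible modules}

\begin{stm}{3.1. Proposition} To each orbit $\Omega_0$, with its $A$, $X$, $\Lambda$, one can attach sets $S,J$ as in sec.~$2.3$ and a homomorphism $\varphi:U(\fg)\to R=\Mat_J(B)$ such that

{\em a)} $\varphi(U(\fg))$ is dense in $R$;

{\em b)} for $u\in U(\fg_\ev)$ the matrices $\varphi(u)$ are simultaneously triangular, with diagonal entries $\tau_{\mu_T}(u)\bmod Q(\Omega_0)$, $T\subset J$;

{\em c)} $\varphi\tau_\chi=\tau_\chi\varphi$ for every $\chi\in X$ which is a character of $\fg$.

\noindent The annihilator of every irreducible $\fg$-module is $\Ker\varphi$ for some $\Omega_0$.
\end{stm}

\begin{proof} We use induction on $n$. For $n=0$ see sec.~2.2. Let $\fk=\fg_\ev\oplus F_{n-1}$, $\xi\in F_n\setminus F_{n-1}$ and $\mu=\mu_n$. By the Jacobi identity $\mu$ is a character of $\fg$ \cite[Lemma 2.1]{S}. Let $\sigma=\pi\tau_\mu$, an automorphism of $U(\fg)$ preserving $U(\fk)$. Then
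$$
u\xi=\xi\sigma(u)+\delta(u)\qquad(u\in U(\fk)),\eqno(2)
$$
where $\delta$ is an odd $\sigma$-derivation of $U(\fk)$. It commutes with $\tau_\chi$ for each character $\chi$ of $\fg$. Let $S,J,R,\varphi$ be the data for $\fk$, and put $Q=\Ker\varphi$, $\bar U=\varphi(U(\fk))$. We shall construct the data for $\fg$ and mark them by primes.

We shall use that an ideal of a Noetherian ring cannot be strictly contained in its image under an automorphism. Observe also that
$$
\text{if }\sigma^2Q=Q,\text{ then }\mu\in X\text{ and }\varphi\sigma=\sigma\varphi .\eqno(3)
$$
Indeed, by b) the minimal primes over $Q\cap U(\fg_\ev)$ are the $Q(\Omega_0+\mu_T)$. They are permuted by $\sigma^2=\tau_{2\mu}$, so a positive multiple of $\mu$ lies in $X$. Now apply c).

By the Leibniz rule, $\cD=\varphi\delta(Q\cap\sigma^{-1}Q)$ is an ideal of $\bar U$. Consider the $(U(\fg),R)$-bimodule $Y=U(\fg)\otimes_{U(\fk)}R=R\oplus\xi R$.

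\underline{i) $\cD\ne0$}. Put $S'=S$, $J'=J\cup\{n\}$, so that $R'=\Mat_2(R)=\End_RY$. The action on $Y$ gives
$$
\varphi'(u)=\begin{pmatrix}\varphi(u)&\varphi\delta(u)\\0&\varphi\sigma(u)\end{pmatrix},\qquad
\varphi'(\xi)=\begin{pmatrix}0&\varphi(\xi^2)\\1&0\end{pmatrix}.
$$
Properties b) and c) are clear. The image $\bar U'$ contains $\cD E_{12}$. Multiplying by $\varphi'(\xi)$ we get $\Mat_2(\cD)\subset\bar U'\subset\Mat_2(\bar U)$. If $\cI$ satisfies (D1) for all entries of a matrix, then $\Mat_2(\cD\cI\cD)$ satisfies it for the matrix. A nonzero ideal $\cI'$ of $\bar U'$ contains $\Mat_2(\cD)\cI'\Mat_2(\cD)$, which is a nonzero ideal of $\Mat_2(\bar U)$. This gives (D2).

From now on let $\cD=0$. We claim that there is a unique odd $c\in R$ with
$$
\varphi\delta(u)=\varphi(u)c-c\,\varphi\sigma(u)\qquad(u\in U(\fk)).\eqno(4)
$$
If $\sigma Q=Q$, then $\delta$ descends to $\bar U$, and we apply (3) and Lemmas 2.1 and 2.3. Otherwise $\cI=\varphi(\sigma^{-1}Q)$ is a nonzero ideal. The map $\varphi(u)\mapsto\varphi\delta(u)$, $u\in\sigma^{-1}Q$, is well defined and left linear on $\cI$. By Lemma 2.1 there is a unique $c$, necessarily odd, for which (4) holds on $\sigma^{-1}Q$. If $\delta_1$ is the difference of the two sides of (4), then $0=\delta_1(ua)=\varphi(u)\delta_1(a)$ for $u\in\sigma^{-1}Q$, $a\in U(\fk)$. So $\delta_1=0$, as claimed.

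By uniqueness, $\tau_\chi(c)=c$ for every character $\chi\in X$ of $\fg$. Put $\zeta=\xi-c\in Y$ and $d=\varphi(\xi^2)-c^2\in R$. In $Y=R\oplus\zeta R$ we have $u\zeta=\zeta\,\varphi\sigma(u)$ and $\xi\zeta=d-\zeta c$. Applying both sides of (2) to $\zeta$ we get
$$
\varphi(u)d=d\,\varphi\sigma^2(u).\eqno(5)
$$

\underline{ii) $\cD=0$, $d\ne0$}. By (5) the ideal $\varphi(\sigma^{-2}Q)$ kills $d$, so it is zero and $\sigma^2Q=Q$. By (3), $\mu\in X$, whence $\sigma(c)=-c$. By density, $ad=d\tau_{2\mu}(a)$ for all $a\in R$. Thus $d$ commutes with the matrix units and the $\zeta_i$, and it is an even semi-invariant of $B$ of weight $2\mu$. The signs in the proof of Lemma 2.3.1) show that $d\in A$. So $2\mu\in\Lambda$ and $d\in\Cee^*z_{2\mu}$.

Make $R'=R\oplus\zeta R$ an algebra by the rules $a\zeta=\zeta\sigma(a)$, $\zeta^2=d$, and put $\varphi'(\xi)=c+\zeta$. By (4) and the equality $(c+\zeta)^2=c^2+d=\varphi(\xi^2)$, this extends $\varphi$ to $U(\fg)$. The element $\zeta\Delta$ commutes with the matrix units, and a scalar multiple of it satisfies the relations required of $\zeta_n$. So $R'$ is the superalgebra attached to $S'=S\cup\{n\}$, $J'=J$.

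\underline{iii) $\cD=0$, $d=0$}. Put $S'=S$, $J'=J$, $R'=R$ and $\varphi'(\xi)=c$.

In cases ii) and iii), properties b) and c) are clear. To prove a), write $\xi$ for $\varphi'(\xi)$. We have $\bar U'=\bar U+\xi\bar U=\bar U+\bar U\xi$ and $R'=R+\xi R=R+R\xi$. Given $a\in R'$, there is therefore a nonzero ideal $\cI$ of $\bar U$ such that $a\cI$, $a\xi\cI$, $\cI a$, $\cI\xi a$ lie in $\bar U'$. Then $\bar U'\cI\bar U'$ satisfies (D1). If $\cI'$ is a nonzero ideal of $\bar U'$, then $R\cI'R$ is an ideal of the simple superalgebra $R'$. So $1=\sum a_ki_kb_k$ with $a_k,b_k\in R$, $i_k\in\cI'$. If $\cI$ satisfies (D1) for all $a_k,b_k$, then $\cI^2\subset\cI'$. This gives (D2).

Finally, let $M$ be an irreducible $\fg$-module. It is finitely generated over $U(\fk)$, so it has an irreducible $\fk$-quotient. It embeds in the module coinduced from this quotient, which has length $2$ over $\fk$. So $M$ has an irreducible $\fk$-submodule $N$. By induction and Lemma 2.1, $N$ is an $R$-module for some $\Omega_0$, and $M$ is a quotient of $\Ind_\fk^\fg N=Y\otimes_RN$. In cases i) and ii) this is an $R'$-module, so $M$ has annihilator $\Ker\varphi'$. In case iii) it has the submodule $\zeta\otimes N$, irreducible over $\fk$, and the quotient is the $R'$-module $N$. It remains to consider $M\cong\zeta\otimes N$. Then $N\cong\zeta\otimes N$ over $\fk$, so $\sigma Q=Q$ and $\sigma(c)=-c$. By (3), $\zeta\otimes N$ is the $R'$-module $\Pi N$ twisted by $\sigma$, and again the annihilator is $\Ker\varphi'$.
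\end{proof}

\ssec{3.2. Clifford theory} Fix $\Omega_0$ and the data of Proposition 3.1. Define $\Gamma$ and $\Gamma_V$ using this set $S$, and put
$$
K=\{\alpha\in\Gamma:\mu_\alpha\in\Lambda\}.
$$
Let $V_0$ be an irreducible module over $\Omega_0$. The element $z_{2\mu_i}$ gives an isomorphism $V_0\otimes2\mu_i\cong V_0$. Since $au_\alpha=u_\alpha\tau_{\mu_\alpha}(a)$ for $a\in A$, each $u_\alpha$ commutes with all the $z_\nu$. By Schur's lemma $u_\alpha u_\beta$ is proportional to $u_{\alpha+\beta}z_{2\mu_{\alpha\cap\beta}}$. Hence the commutators of the $u_\alpha$ form an alternating bicharacter $(-1)^{c_{V_0}}$ of $\Gamma_{V_0}$. So $b_{V_0}$ is defined, and
$$
K\subset\Gamma_{V_0},\qquad c_{V_0}(K,\Gamma_{V_0})=0.\eqno(6)
$$

An irreducible $B$-module $N$ has a maximal $A$-submodule $N'$, and $\bigcap\zeta_\alpha N'=0$. So $N$ is semisimple of finite length over $A$. Conversely, by averaging over the $\zeta_\alpha$, a $B$-module semisimple over $A$ is semisimple. The irreducible $R$-modules are the spaces of columns with entries in such an $N$. By 3.1.b) the space of columns is filtered by the $\fg_\ev$-modules $N\otimes\mu_T$, $T\subset J$. So it is finitely generated over $U(\fg)$, or equivalently over $U(\fg_\ev)$, exactly when the $A$-summands of $N$ are irreducible $\fg_\ev$-modules over $\Omega_0$.

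Up to $\Pi$, the modules $N$ containing $V_0$ are the summands of the semisimple module $B\otimes_AV_0=\bigoplus\zeta_\alpha\otimes V_0$, where $\zeta_\alpha\otimes V_0\cong V_0\otimes\mu_\alpha$. Let $C$ be the superalgebra of operators on it that commute with $B$ in the ordinary sense, written on the right. It has a basis $\varepsilon_\alpha$, $\alpha\in\Gamma_{V_0}$, given by
$$
(1\otimes v)\varepsilon_\alpha=\zeta_\alpha\otimes u_\alpha^{-1}v .
$$
Since $\zeta_\alpha\zeta_\beta=(-1)^{|\alpha||\beta|+\alpha\cdot\beta}\zeta_\beta\zeta_\alpha$, Lemma 2.4 applies to $C$ with $b=b_{V_0}$. For a character $\psi$ of the even centre of $C$ let $C_\psi$ be the corresponding irreducible module, and put
$$
N_\psi=(B\otimes_AV_0)\otimes_CC_\psi .
$$
These are all the summands up to $\Pi$, without repetition, and $N_\psi$ has the type of $C_\psi$. The multiplicity of $V_0$ in $N_\psi$ is $\dim C_\psi$, and the $\zeta_\alpha$ permute the isotypic components transitively. Let $M(V_0,\psi)$ be the space of columns over $N_\psi$, on which $\fg$ acts through $\varphi$. By Lemma 2.1 we have proved:

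\begin{stm}{Corollary} Up to $\Pi$, the irreducible $\fg$-modules with annihilator $\Ker\varphi$ are the $M(V_0,\psi)$. There are no repetitions if $V_0$ is taken modulo twists by the $\mu_\alpha$. Let $\rho=\rk b_{V_0}$. The composition factors of $M(V_0,\psi)$ over $\fg_\ev$ are the $V_0\otimes(\mu_\alpha+\mu_T)$, where $\alpha\in\Gamma/\Gamma_{V_0}$ and $T\subset J$, each taken $2^{\lceil\rho/2\rceil}$ times. The mean orbit is $\Omega_0+\frac12\mu_J$. The type is $Q$ if and only if $\rho$ is odd.
\end{stm}

\begin{stm}{3.3. Proposition} The sets $S,J$ attached to $\Omega_0$ are the jump sets of $\Omega_0+\frac12\mu_J$. The map $\Omega_0\mapsto\Omega_0+\frac12\mu_J$ is a permutation of the orbits.
\end{stm}

\begin{proof} First we show that for every orbit $\Omega=G\lambda$ there is an orbit $\tilde\Omega_0$, with sets $\tilde S,\tilde J$, such that
$$
\tilde\Omega_0+\tfrac12\mu_{\tilde J}=\Omega,\qquad|\tilde S|+2|\tilde J|=\rk f_\lambda .\eqno(7)
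$$
Take $M$, $V$, $\fp$ from Lemma 2.5. Up to $\Pi$ we have $M=M(V_0,\psi)$ for some $\tilde\Omega_0$, and $V_0$ is a twist of $V$. Comparing mean orbits gives the first equality. For $i\in\tilde S$ we have $V\otimes2\mu_i\cong V$, so $\mu_i(\fp)=0$. By (1), $\Gamma_{V_0}=\Gamma$ and $c_{V_0}=0$, so $\rho=|\tilde S|$. Now compare the length and the type of $M$ in Lemma 2.5 and in Corollary 3.2. An integer $k$ is determined by $\lceil k/2\rceil$ and its parity, so the second equality follows.

By (7) our map is onto, and the first assertion implies that it is injective. We prove the first assertion by induction on $n$. Put $\Omega'=\Omega_0+\frac12\mu_{J\setminus\{n\}}$. By induction, $S$ and $J$ agree below $n$ with the jump sets of $\Omega'$, and $\Omega'$ determines $\Omega_0$. Since $\mu_n([\fg_\od,\fg_\od])=0$, all the orbits $\Omega'+t\mu_n$ have the same jump sets. Put $\Omega=\Omega'+\frac12\mu_n$ if their $n$-th jump is $2$, and $\Omega=\Omega'$ otherwise. Take $\tilde\Omega_0$ as in (7). The corresponding orbit $\tilde\Omega'$ is a translate of $\Omega$ by a multiple of $\mu_n$. So $\tilde S,\tilde J$ agree with the jump sets of $\Omega$ below $n$ by induction, and at $n$ by (7). Hence $\tilde\Omega'=\Omega'$ and $\tilde\Omega_0=\Omega_0$.
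\end{proof}

\begin{stm}{3.4. Corollary} Lemma $1.2$ and Theorem $1.3$ hold.
\end{stm}

\begin{proof} Let $\Omega$ have jump sets $S,J$. By Proposition 3.3 these are the sets attached to $\Omega_0=\Omega-\frac12\mu_J$. For $V$ over $\Omega$ put $V_0=V\otimes(-\frac12\mu_J)$; this twist does not change $\Gamma_V$ or the $u_\alpha$. Let $\Psi(V)$ be the set of characters of the even centre of $C$, and define
$$
I(V,\psi)=M(V_0,\psi).
$$
This module determines $\Omega$, which is its mean orbit. Everything now follows from secs.~3.1 and 3.2 and the equality
$e(V)=2|J|+2\codim\Gamma_V+\rk b_V$.
\end{proof}

\section*{\S 4. Classification of lengths and types}

Fix an orbit $\Omega$, with its $A$, $\Lambda$, jump sets $S,J$ and subspace $K\subset\Gamma$. The next lemma belongs to the comparison of semi-centres begun in \cite{RV}; we include a proof.

\begin{stm}{4.1. Lemma} An element $\nu\in L$ lies in $\Lambda$ if and only if $\Omega$ carries a nonzero regular function of weight $\nu$.
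\end{stm}

\begin{proof} Take $\lambda\in\Omega$ and $\fp,V$ as in Lemma 2.5. If $\nu\in\Lambda$, then $\nu(\fp)=0$. A function $h\ne0$ of weight $\nu$ is a $G$-eigenvector, so it has no zeros and is constant on $\lambda+\fp^\perp$. Since $\fp\lambda\subset\fp^\perp$, again $\nu(\fp)=0$. So assume that $\nu(\fp)=0$; then $\Omega+\Cee\nu=\Omega$.

Consider the Lie algebra $\hat\fg=\fg_\ev\oplus\Cee y$ with $[x,y]=\nu(x)y$. For $t\in\Cee^*$ extend $\lambda$ to $\lambda_t$ by $\lambda_t(y)=t$. The subalgebra $\fp\oplus\Cee y$ is maximal isotropic for $\lambda_t$, and the twisted induced module is $V$, with $y$ acting as $tu_\nu$, see (1). Let $Q_t$ be its annihilator. By the Dixmier correspondence for $\hat\fg$, the $Q_t$ are pairwise distinct if and only if the orbits of the $\lambda_t$ are.

If $\nu\in\Lambda$, then $u_\nu=b^{-1}a$ for some semi-invariants $a,b\in\bar U_0$. The element $by-t'a$ acts by zero only for $t'=t$, so the $Q_t$ are distinct. If $\nu\notin\Lambda$, choose $t\ne1$ such that $t^k=1$ whenever $k\nu\in\Lambda$. The simple $A$-bimodules $Au_\nu^k$ and $Au_\nu^l$ in $\End V$ are isomorphic only if $(k-l)\nu\in\Lambda$. So a relation $\sum a_ku_\nu^k=0$ is equivalent to $\sum t^ka_ku_\nu^k=0$, and $Q_t=Q_1$.

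If $h$ exists, it is constant along $\Cee\nu$, having no zeros. Then $y/h$ is an invariant function on the stable subset $\Omega\times\Cee$ of $\hat\fg^*$, and it separates the $\lambda_t$. Conversely, let their orbits be distinct, and let $G'$ be the algebraic hull of $\exp\ad\fg_\ev$ in $\Aut\hat\fg$. The restriction map $G'\lambda_1\to\Omega$ is a bijection of homogeneous spaces, hence an isomorphism. It carries $y$ to the required function.
\end{proof}

\begin{stm}{4.2. Corollary} Lemma $1.1$ holds. The form $\omega$ is the pull-back of the form $\alpha\cdot\beta$ under a surjection $H_1(\Omega;\Ftwo)\to K^\perp$.
\end{stm}

\begin{proof} Let $G_u$ be the unipotent radical of $G$. The fibres of the bundle $\Omega=G/G_\lambda\to G/G_\lambda G_u$ are affine spaces. Its base is a torus, whose character lattice is $\Lambda$ by Lemma 4.1. So $H^1(\Omega;\Ftwo)=\Lambda/2\Lambda$. Let $d_j$ be the class of $2\mu_j$, $j\in S$.

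Let $N_j$ be the bundle of kernels of $f_\lambda|_{F_j}$ and $\cE_j=F_j/N_j$. If the $j$-th jump is $0$, then $\cE_j=\cE_{j-1}$. If it is $2$, then $\ell=N_{j-1}/N_j$ is an isotropic line bundle with $\ell^\perp/\ell=\cE_{j-1}$, and $\ell^*\cong F_j/F_{j-1}$ is trivial. So, topologically, $\cE_j$ is the orthogonal sum of $\cE_{j-1}$ and a trivial bundle. If the jump is $1$, then $\cE_j$ is the orthogonal sum of $\cE_{j-1}$ and a line bundle projecting isomorphically to $F_j/F_{j-1}$. The square of a nonzero constant section is a function of weight $2\mu_j$, so the first Stiefel--Whitney class of this line bundle is $d_j$.

Hence $w(\cE)=\prod_{j\in S}(1+d_j)$ and $\omega(a,b)=\sum_{j\in S}d_j(a)d_j(b)$. The map $a\mapsto(d_j(a))_{j\in S}$ is the transpose of $\alpha\mapsto\sum_{j\in\alpha}d_j$, whose kernel is $K$. So its image is $K^\perp$.
\end{proof}

\ssec{4.3. McConnell's theorem} By \cite{M} (see also \cite[\S\S14.8--14.9]{MR}), there are a finite dimensional space $W$ with an alternating form $\langle\,,\rangle$ and a finitely generated subgroup $\Lambda'\subset W^*$ such that $A=\Cee[\Lambda']\otimes U_W$ as a vector space, with the following multiplication. The subalgebra $U_W$ is generated by $W$ with the relations $[\partial,\partial']=\langle\partial,\partial'\rangle$. The group algebra $\Cee[\Lambda']$ has a basis $t^\chi$, and $[\partial,t^\chi]=\chi(\partial)t^\chi$.

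The algebra $U_W$ is a domain with only scalar units, and $\Lambda'$ can be ordered. So the units of $A$ are the nonzero multiples of the $t^\chi$. By continuity, the one-parameter groups generated by $\ad\fg_\ev$ preserve each line $\Cee t^\chi$. So units and semi-invariants coincide, and we identify $\Lambda'=\Lambda$, $t^\chi=z_\chi$. For $\chi\in\Lambda$ we have $\tau_\chi(\partial)=z_\chi^{-1}\partial z_\chi=\partial+\chi(\partial)$. Both sides are polynomial in $\chi$, so $\tau_\chi(\partial)=\partial+\chi(\partial)$ for $\chi\in\frac12\Lambda$ as well.

We can now show that (6) is the only restriction on $\Gamma_V$ and $c_V$.

\begin{stm}{4.4. Proposition} Let $K\subset\Gamma'\subset\Gamma$ be a subspace and $c$ an alternating form on $\Gamma'/K$. There is an irreducible $\fg_\ev$-module $V$ over $\Omega$ with $\Gamma_V=\Gamma'$ and $c_V=c$.
\end{stm}

\begin{proof} Let $\tilde\Lambda\subset\frac12\Lambda$ be generated by $\Lambda$ and the $\mu_\alpha$, $\alpha\in\Gamma'$, so that $\tilde\Lambda/\Lambda=\Gamma'/K$. Choose a bilinear form $c'$ on this space with $c(\chi,\kappa)=c'(\chi,\kappa)+c'(\kappa,\chi)$. Let $Z$ have a basis $z_\chi$, $\chi\in\tilde\Lambda$, with $z_\chi z_\kappa=(-1)^{c'(\chi,\kappa)}z_{\chi+\kappa}$. It is a domain, finite over the central subalgebra $\Cee[\Lambda]$, and its units are monomials. Define the purely even algebra $\tilde A=Z\otimes U_W\supset A$ by $[\partial',z_\chi]=\chi(\partial')z_\chi$. The automorphisms $\tau_\chi$, $\chi\in\frac12\Lambda$, extend to $\tilde A$ and fix $Z$. Each character $\iota$ of $\tilde\Lambda/\Lambda$ gives an automorphism $z_\chi\mapsto\iota(\chi)z_\chi$ fixing $A$.

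Choose $\partial\in W$ such that $\chi\mapsto\chi(\partial)$ is injective on $\frac12\Lambda$. Let $D\subset\tilde A$ be generated by $Z$ and $\partial$; we may assume $\Lambda\ne0$, and so $\partial\ne0$. For $h\in Z$ the module $N_h=D/D(\partial+h)$ is free of rank one over $Z$. It is irreducible: the annihilator in $\Cee[\Lambda]$ of a quotient by a nonzero submodule is a nonzero $\ad\partial$-stable ideal, so it contains a monomial. An isomorphism $N_h\to N_{h'}$ sends $1$ to a multiple of some $z_\kappa$, and then
$$
z_\kappa h'z_\kappa^{-1}=h+\kappa(\partial).\eqno(8)
$$

Let $\Xi\ni0$ be a set of representatives of $\tilde\Lambda/\Lambda$. Choose a semi-invariant $z\in\bar U_0$ with $A=\bar U_0[z^{-1}]$. For $\chi\in\Xi$ write
$$
z_\chi\Big(\partial+\sum_{\kappa\in\Xi}z_\kappa\Big)=\sum_{\kappa\in\Xi}a_{\chi\kappa}z_\kappa,\qquad a_{\chi\kappa}\in A,
$$
and choose $k$ such that all $z^{k-1}a_{\chi\kappa}$ lie in $\bar U_0$. Put $h=z^{-k}+\sum_{\kappa\in\Xi}z_\kappa$. Let $V$ be an irreducible quotient of the cyclic module $\tilde A\otimes_DN_h$.

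The right $D$-module $\tilde A$ is free on the ordered monomials in a basis of a complement to $\Cee\partial$ in $W$, and $[W,D]\subset D$. Filtering by their degree, we see that $V$ is a union of $D$-modules of finite length with all factors $N_h$. If $V$ is isomorphic to its twist by $\iota\tau_\chi$, then (8) holds with $h'=\iota(h)-\chi(\partial)$. The constant terms give $\chi=-\kappa\in\tilde\Lambda$. If moreover $\chi=0$, then $\iota(h)=h$ and $\iota=1$.

As in sec.~3.2, $V$ is semisimple over $A$. For an $\tilde A$-module $V'$, conjugation by the $z_\chi$ decomposes $\Hom_A(V,V')$ into the sum of the spaces $\Hom_{\tilde A}(V,V'^{\,\iota})$, where $V'^{\,\iota}$ is the twist by $\iota$. Therefore $\End_AV=\Cee$, so $V$ is irreducible over $A$, and $V\otimes\chi\not\cong V$ for $\chi\in\frac12\Lambda\setminus\tilde\Lambda$. For $\alpha\in\Gamma'$ we can take $u_\alpha=z_{\mu_\alpha}$, which gives the form $c$.

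By Lemma 2.1 it remains to show that $V$ is finitely generated over $\bar U_0$. Let $v$ be the generator, so that $(\partial+h)v=0$. Then $z_\chi v=-z^k\sum a_{\chi\kappa}z_\kappa v$ for $\chi\in\Xi$. Hence $V_1=\sum_{\chi\in\Xi}\bar U_0z_\chi v$ satisfies $V_1\subset zV_1$. So $V_1$ is an $A$-submodule, and $V_1=V$.
\end{proof}

\ssec{4.5. Proof of headings 1) and 2) of Theorem 1.4} By Corollary 4.2 the space $K^\perp/(K\cap K^\perp)$ has dimension $q$, and its form is alternating if and only if $w_1=0$. By definition,
$$
e(V)-r=\dim\Gamma_V^\perp-\dim\Ker b_V .
$$
By (6), the spaces $\Gamma_V^\perp$ and $\Ker b_V$ lie in $K^\perp$ and have the same intersection with $K$. So $e(V)-r$ is the difference of the dimensions of their images in $K^\perp/(K\cap K^\perp)$, and $|e(V)-r|\le q$.

If $w_1\ne0$, the image of $\Ker b_V$ lies in the hyperplane $\alpha\cdot\alpha=0$, so $e(V)>r-q$. If $w_1=0$, then the full set $S$ lies in $K$, and $b_V(S,\alpha)=|\alpha|=b_V(\alpha,\alpha)$ for $\alpha\in\Gamma_V$. Splitting $b_V$ into its kernel, lines and alternating planes, we deduce that $\rk b_V\equiv b_V(S,S)\equiv|S|\pmod2$. So $e(V)\equiv r\pmod2$; note that $q$ is even in this case.

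To attain the listed values, let $H$ be a complement to $K\cap K^\perp$ in $K^\perp$. Then $\Gamma=H\oplus H^\perp$, $\dim H=q$ and $K\subset H^\perp$. Apply Proposition 4.4 in two ways.

First, take $c=0$ and $\Gamma'=H_1^\perp$ for a nondegenerate subspace $H_1\subset H$ of dimension $k$. Then $e(V)=r+k$. Here $k$ may be any even number in $[0,q]$ if $w_1=0$, and any number in $[0,q]$ otherwise, since $H$ then has an orthonormal basis.

Second, take $\Gamma'=\Gamma$ and let $c$ be an alternating form on $\Gamma/H^\perp=H$. Then $b_V|_H$ may be any symmetric form with $b_V(\alpha,\alpha)=\alpha\cdot\alpha$, and $e(V)=r-q+\rk b_V|_H$. This rank may be any even number in $[0,q]$ if $w_1=0$, and any number in $[1,q]$ otherwise.

This proves 1). Heading 2) follows from 1) and Theorem 1.3.4). \qed

\ssec{4.6. Proof of headings 3) and 4) of Theorem 1.4} The class of $V$ has $2^{e(V)-r}|\Psi(V)|$ elements, so the equivalences in 3) follow from 1).

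Now let $A$, $B$, $R$, $\varphi$ be attached to $\Omega_0=\Omega-\frac12\mu_J$; thus $P(\Omega)=\Ker\varphi$. The elements $\zeta_\alpha z_{\mu_\alpha}^{-1}$, $\alpha\in K$, commute with $A$. They span a superalgebra $C_K$ as in Lemma 2.4, for the form $\alpha\cdot\beta$ on $K$. Let $f$ be a primitive even idempotent of $C_K$. Since $B$ is simple, $R$, $B$ and $fBf$ are Morita equivalent superalgebras.

If $q=0$, then $K^\perp\subset K$. For $\beta\notin K$ the element $\zeta_\beta$ anticommutes with some $\zeta_\alpha z_{\mu_\alpha}^{-1}$, $\alpha\in K^\perp$, and the latter is an even central unit of $C_K$. So $f\zeta_\beta f=0$ and $fBf=A\otimes fC_Kf$. Here $fC_Kf$ is $\Cee$ or the Clifford superalgebra on one generator. In both cases the irreducible $fBf$-modules, up to $\Pi$, correspond to the irreducible $A$-modules. By sec.~3.2 this respects finite generation over $U(\fg_\ev)$. Twisting by $\frac12\mu_J$ we get the bijection in 3).

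For any $q$, grade $B$ by $\frac12\Lambda$, giving $W$, $z_\chi$, $\zeta_i$ the degrees $0$, $\chi$, $\mu_i$. Each nonzero component is $U_WC_Ku$, where the unit $u=z_\chi\zeta_\alpha$ normalizes $U_W$ and $C_K$. As $C_K$ is semisimple, the space $fC_Kuf$ has dimension at most one in each parity, and its nonzero homogeneous elements are invertible in $fBf$. Ordering $\frac12\Lambda$ and comparing leading terms, we see that $fBf$ has no homogeneous zero divisors. Being Noetherian, it has graded Goldie rank one, and so has the $B$-module $Bf$.

Therefore the graded Goldie rank of $B$ is the length of the left module $C_K$. Put $k=\dim(K\cap K^\perp)$. Then $\dim K=|S|-q-k$, and the form on $K$ has rank $|S|-q-2k$. By Lemma 2.4 this length is $2^{\lfloor(|S|-q)/2\rfloor}$. The rank of $R$ is $2^{|J|}$ times larger, i.e., it is $2^{\lfloor(r-q)/2\rfloor}$. By (D1) and (D2), intersecting with a dense subalgebra and extending from it both preserve direct sums of nonzero left ideals. So $U(\fg)/P(\Omega)$ has the same rank. \qed

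\section*{\S 5. An example}

Let $\fb$ be the Borel subalgebra of $\mathfrak{osp}(1|2)$. It has even basis elements $x,y$ and an odd one $\xi$, with
$$
[x,\xi]=\xi,\qquad[\xi,\xi]=2y,\qquad[x,y]=2y .
$$
On the orbit $\lambda(y)\ne0$ we have $r=1$. The bundle $\cE$ corresponds to the double cover $\sqrt y$, so $w_1\ne0$ and $q=1$. The module of Lemma 2.5 is of $Q$-type, as the finite dimensional rule predicts. On the other hand, let $\fb$ act on $\Cee[t,t^{-1}]$, graded by the parity of the exponent, by
$$
\xi\mapsto t,\qquad y\mapsto t^2,\qquad x\mapsto t\frac{d}{dt}+t^{-2}.
$$
A nonzero invariant subspace is a $\Cee[t]$-module with poles of unbounded order, hence an ideal of $\Cee[t,t^{-1}]$. Being stable under $t\frac{d}{dt}$, it is the whole space. So this module is irreducible of $G$-type. It lies over the same orbit, because $y$ acts invertibly.

Now let $\fg$ be the direct sum of $s$ copies of $\fb$, and let $\Omega$ be the open orbit. Then $r=q=s$ and $w_1\ne0$. By Theorem 1.4, $e(V)$ takes every value from $1$ to $2s$. Thus, for each $k=1,\dots,s$, there are irreducible $\fg$-modules of both types whose length over $\fg_\ev$ is $2^k$, and all these modules have the same annihilator.

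\end{document}
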